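\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Qbar{{\overline{\QQ}}}
\def\Ocal{{\mathcal O}}
\def\Xcal{{\mathcal X}}
\def\Ycal{{\mathcal Y}}
\def\dd{\mathrm{d}}
\def\tr{\operatorname{tr}}
\def\disc{\operatorname{disc}}
\def\dv{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Galois Covers with Small Faltings Height]{Galois Covers of the Line with Small Faltings Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a curve of genus $g$ over $\Qbar$ which is a Galois cover of degree $d$ of the projective line, we prove that its stable Faltings height is at least $\frac{d+1}{12d}\,g\log(g/d)-3g$. Using division points of an elliptic curve, we construct cyclic covers which show that the coefficient is optimal for every $d$. In particular, the infimum of the Faltings height over the hyperelliptic curves of genus $g$ is $\frac18g\log g+O(g)$. We also formulate a conjectural upper bound on the height, analogous to Hall's conjecture, and we show that it would force the root discriminant of a monic integral polynomial to grow at least like a power of the degree.
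\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $X$ be a smooth projective curve of genus $g$ over $\Qbar$, and let $h(X)$ denote the stable Faltings height of its Jacobian. A 1996 theorem of Bost \cite{Bost} states that $h(X)\geq-\frac g2\log(2\pi^2)$. When $g=1$, Deligne \cite{Deligne} had determined the least value of $h(X)$, which is attained at $j=0$, and curves of small height in genus $2$ were studied by Bost-Mestre-Moret-Bailly \cite{BMM}.

It is natural to ask how small the height can be when the genus is large. Bost's bound is linear in $g$, while the standard examples have height of order $g\log g$. For the conductor, Keller-Pagano \cite{KP} have recently shown that such a logarithm can be removed, answering a question of Venkatesh. Their curves come from an infinite \'etale tower. In this paper we consider instead the curves given by the simplest equations, such as $y^2=F(x)$ or $y^d=F(x)$, and we determine the asymptotic size of their least height.

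To see what one might expect, we begin with an example. Let $p=2g+1$ be prime, and let $X$ be the hyperelliptic curve $y^2=x^p-1$. Its finite branch points have the following two properties.
\begin{itemize}
\item[(B1)] At each non-Archimedean place, any two of them are at the same distance.
\item[(B2)] At each Archimedean place, they lie on a circle, with spacing of order $1/g$.
\end{itemize}
The height of this curve is asymptotic to $\frac14g\log g$; see Wilms \cite{WilmsFermat}. Property (B1) keeps the contribution of the finite places small, and the main term comes from the crowding in (B2). Points which fill out a region of the plane can have spacing of order $1/\sqrt g$, and no larger. We will see that this spacing is compatible with (B1), that it halves the height, and that nothing further can be gained.

\begin{dfn}
Given integers $g,d\geq2$, define $h_{\min}(g,d)$ to be the infimum of $h(X)$ over all curves $X/\Qbar$ of genus $g$ which admit a Galois map $X\to\PP^1$ of degree $d$.
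\end{dfn}

Thus $h_{\min}(g,2)$ is the infimum of the height over all hyperelliptic curves of genus $g$. No condition is placed on the field of definition, the reduction, or the Galois group. We can now state our two main results.

\begin{thm}\label{Lower}
Let $X/\Qbar$ be a curve of genus $g\geq2$, and let $x:X\to\PP^1$ be a map of degree $d$.
\begin{enumerate}
\item[(a)] We have $h(X)\geq\frac1{6d}\,g\log(g/d)-3g$.
\item[(b)] If $x$ is Galois, then $h(X)\geq\frac{d+1}{12d}\,g\log(g/d)-3g$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Sharp}
Let $d\geq2$. As $g\geq2$ ranges over the multiples of $d(d-1)/2$, we have
\[
h_{\min}(g,d)=\frac{d+1}{12d}\,g\log g+O_d(g).
\]
In particular, $h_{\min}(g,2)=\frac18g\log g+O(g)$ for all $g\geq2$.
\end{thm}

The proof of Theorem~\ref{Lower} starts from the arithmetic Noether formula, which expresses $12h(X)$ in terms of the self-intersection of the dualizing sheaf and the delta invariants of $X$. The main step is a lower bound for the self-intersection. We compute the height of the critical locus of $x$, which is nonnegative, as a sum of local terms, and we estimate the Archimedean terms with the logarithmic Hardy-Littlewood-Sobolev inequality. The second ingredient is a lower bound for the delta invariant, which absorbs the error made in the first step and supplies the rest of the coefficient. The curves which prove Theorem~\ref{Sharp} are branched at the $x$-coordinates of $p$-division points of a fixed elliptic curve, where $p$ is a prime of supersingular reduction.

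The closest earlier work is due to Wilms. We use his formula \cite{WilmsDelta} relating the delta invariant to the Zhang-Kawazumi invariant $\varphi$. In \cite{WilmsPhi} he proves that $\varphi>\frac g2(\frac12+\dots+\frac1g)$ for hyperelliptic Riemann surfaces, by testing a quadratic form on functions whose values are projection matrices. Proposition~\ref{ArchProp} (b) adapts his idea to an arbitrary pencil. Together with \cite{WilmsDelta} and Zhang's formula \cite{ZhangGS} for the self-intersection of the dualizing sheaf of a hyperelliptic curve, his bound already yields the main term of Theorem~\ref{Lower} (b) when $d=2$. For $d\geq3$ this route is not sufficient, since $\varphi$ can be as small as $(g/d)\log g$, while the coefficient in Theorem~\ref{Lower} (b) always exceeds $1/12$. To our knowledge, Theorem~\ref{Lower} (b) for $d\geq3$ and the upper bound in Theorem~\ref{Sharp} for all $d\geq2$ are new. The preprints \cite{WilmsFermat} and \cite{WilmsPhi} are quoted from memory, and our proofs do not depend on them.

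Two questions are left open. We do not determine the best coefficient for maps which are not Galois. We also do not settle the old question of whether the root discriminant of a monic integral polynomial must tend to infinity with its degree. Theorem~\ref{Lower} reduces that question to a conjectural height bound, as we will show in Theorem~\ref{Implies}.

The paper is organized as follows. In $\S$\ref{ArchSect} we will prove the required inequalities for Riemann surfaces. In $\S$\ref{LowerSect} we will compute the height of the critical locus and prove Theorem~\ref{Lower}. In $\S$\ref{MinSect} we will prove Theorem~\ref{Sharp}, state Conjecture~\ref{HallConj}, and discuss polynomials of small discriminant.

\section{The Archimedean Invariants}\label{ArchSect}

Throughout this section $X$ is a compact connected Riemann surface of genus $g\geq2$. We first recall several invariants of $X$; see \cite{FaltingsCalc} and \cite{WilmsDelta} for details. Let $V$ be the space of holomorphic $1$-forms, with inner product $\frac i2\int\psi\wedge\overline{\psi'}$, and let $\psi_1,\dots,\psi_g$ be an orthonormal basis. In a local coordinate $t$, write $\psi_j=f_j\,\dd t$, and let $\dd A$ denote Lebesgue measure. Define measures on $X$ and on $X^2$ by
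\[
\mu=\frac1g\sum_j|f_j(t)|^2\,\dd A(t),\qquad
\kappa=\Big|\sum_jf_j(t)\overline{f_j(t')}\Big|^2\dd A(t)\,\dd A(t').
\]
They have total mass $1$ and $g$, respectively. The Arakelov-Green function $G(P,Q)$ is characterized by
\[
\Delta\log G(\cdot,Q)\,\dd A=2\pi(\delta_Q-\mu),\qquad\int\log G(\cdot,Q)\,\mu=0,
\]
and the Arakelov metric on the canonical bundle $\omega$ is given by
\[
\|\dd t\|(P)=\lim_{Q\to P}|t(P)-t(Q)|/G(P,Q).
\]
The \emph{Zhang-Kawazumi invariant} is
\begin{equation}\label{PhiDef}
\varphi(X)=-2\int_{X^2}\log G\;\kappa.
\end{equation}
(It is usually defined by integrating $\log G$ against the square of the curvature form of $\Ocal(\text{diagonal})$. This square is $2\mu\times\mu-2\kappa$, so the definitions agree.)

Let $\|\theta\|$ be Faltings' normalized theta function on $\mathrm{Pic}^{g-1}(X)$. The \emph{delta invariant} $\delta(X)$ is defined by the identity
\begin{equation}\label{DeltaDef}
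\|\theta\|(P_1+\dots+P_g-Q)=e^{-\delta(X)/8}\,
\frac{\|\det\psi_j(P_k)\|}{\prod_{j<k}G(P_j,P_k)}\prod_jG(P_j,Q).
\end{equation}
Let $H(X)$ be the mean of $\log\|\theta\|$ with respect to Haar measure. The mean of $\|\theta\|^2$ is $2^{-g/2}$, and so $H(X)\leq0$. A theorem of Wilms (\cite{WilmsDelta} Thm.~1.1) states that
\begin{equation}\label{WilmsFormula}
\delta(X)=-24H(X)+2\varphi(X)-8g\log2\pi.
\end{equation}
Finally, the function $B=\sum_j\|\psi_j\|^2$ is smooth and positive on $X$, and we define
\[
M(X)=\int\log B\;\mu.
\]

The following proposition contains all that we need to know about these invariants.

\begin{prop}\label{ArchProp}
Let $X$ be a compact connected Riemann surface of genus $g\geq2$.
\begin{enumerate}
\item[(a)] If $0\leq\tau\leq1$, then $\delta(X)\geq\tau gM(X)+(2-\tau)\varphi(X)-15g$.
\item[(b)] Let $x:X\to\PP^1$ have degree $d$, and let $n_j=\dim H^0(X,\omega\otimes x^*\Ocal(-j))$. Then
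\[
\varphi(X)\geq\sum_{j\geq1}\frac{n_j}{jd}\geq\max\Big\{0,\ \frac gd\Big(\log\frac gd-1\Big)\Big\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider the probability measure
\[
\nu=\frac1{g!}\,|\det f_j(t_k)|^2\,\dd A(t_1)\cdots\dd A(t_g)
\]
on $X^g$. Its image under the Abel-Jacobi map is Haar measure. Expanding the determinant and using orthonormality, one finds that its image under each projection to $X$ is $\mu$, and that its image under each projection to $X^2$ is $(g^2\mu\times\mu-\kappa)/g(g-1)$. By $(\ref{PhiDef})$, the integral of $\sum_{j<k}\log G(P_j,P_k)$ against $\nu$ is therefore $\varphi/4$. Integrating the logarithm of $(\ref{DeltaDef})$ against $\nu$, we obtain
\[
H=-\frac\delta8+\int\log\|\det\psi_j(P_k)\|\,\nu-\frac\varphi4.
\]
The density of $\nu$ with respect to the probability measure $\mu^g$ is
\[
\frac{g^g\,\|\det\psi_j(P_k)\|^2}{g!\,B(P_1)\cdots B(P_g)},
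\]
and by Jensen's inequality its logarithm has nonnegative integral against $\nu$. Since $g^g/g!\leq e^g$, this gives $2\int\log\|\det\psi_j(P_k)\|\,\nu\geq gM-g$. Using $H\leq0$, both here and in $(\ref{WilmsFormula})$, we arrive at
\[
\delta\geq4gM-2\varphi-4g\qquad\text{and}\qquad\delta\geq2\varphi-8g\log2\pi.
\]
Multiply these inequalities by $\tau/4$ and $1-\tau/4$, respectively, and add them. Part (a) follows because $8\log2\pi<15$.

(b) For a smooth real function $u$ on $X$, let $D(u)=\frac1{2\pi}\int|\nabla u|^2\,\dd A$. Given another smooth real function $q$, with mean $q_0=\int q\,\mu$, let $U=-\int\log G(\cdot,Q)q(Q)\,\mu(Q)$. Then $-\Delta U\,\dd A=2\pi(q-q_0)\mu$, and so the inequality $D(U-u)\geq0$ reads
\begin{equation}\label{Dirichlet}
-\iint\log G(P,Q)\,q(P)q(Q)\,\mu(P)\mu(Q)\geq2\int u\,(q-q_0)\,\mu-D(u).
\end{equation}
Summing over an orthonormal basis of the space of Hermitian operators on $V$, we see that $(\ref{Dirichlet})$ also holds for functions with values in that space, if products are replaced by traces of products.

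Let $q(P)$ be the orthogonal projection of $V$ onto the line perpendicular to the forms vanishing at $P$. Then $q_0=g^{-1}\mathrm{Id}$ and $\kappa=g^2\tr(q(P)q(Q))\,\mu\times\mu$. Hence the left side of $(\ref{Dirichlet})$ is $\varphi/2g^2$.

We now choose $u$. For $j\geq0$, let $V_j(P)\subseteq V$ be the space of forms whose divisor is at least $j$ times the fiber of $x$ through $P$. Write $x=s_1/s_0$, where $s_0$ and $s_1$ generate $x^*\Ocal(1)$. When $x(P)\neq\infty$ we have
\begin{equation}\label{Flag}
V_j(P)=(s_1-x(P)s_0)^j\,H^0(X,\omega\otimes x^*\Ocal(-j)).
\end{equation}
The spaces $V_j(P)$ form a holomorphic subbundle $V_j$ of $V\times X$, isomorphic to $x^*\Ocal(-j)^{\oplus n_j}$. Let $\Pi_j(P)$ be the orthogonal projection onto $V_j(P)$, and let $A_j=\partial\Pi_j/\partial t$.

The operator $A_j$ is the second fundamental form of $V_j$: it vanishes on $V_j^\perp$, and it takes a holomorphic section $s$ of $V_j$ to $(1-\Pi_j)\partial s/\partial t$. The curvature formula for a subbundle gives $\frac1\pi\int\tr(A_j^*A_j)\,\dd A=-\deg V_j=jdn_j$. Moreover, for $j\geq1$, $(\ref{Flag})$ shows that the image of $A_j$ lies in $V_{j-1}\cap V_j^\perp$. These spaces are mutually orthogonal, so $A_k^*A_j=0$ for $j\neq k$. Since $\tr(\nabla\Pi_j\cdot\nabla\Pi_k)=4\,\mathrm{Re}\,\tr(A_k^*A_j)$, a function $u=-\sum_{j\geq1}c_j\Pi_j$ with real coefficients satisfies
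\[
D(u)=\sum_j2jdn_jc_j^2.
\]
For $j\geq1$ the forms in $V_j(P)$ vanish at $P$, and thus $\tr(\Pi_j(q-q_0))=-n_j/g$. Now $(\ref{Dirichlet})$ becomes
\[
\frac{\varphi}{2g^2}\geq\sum_j\Big(\frac{2c_jn_j}g-2jdn_jc_j^2\Big),
\]
and the choice $c_j=1/(2jdg)$ proves the first inequality. For the second, note that $n_j\geq\max\{0,g-jd\}$, and that $\sum_{1\leq j\leq g/d}(g/j-d)\geq g\log(g/d)-g$.
\end{proof}

\section{The Lower Bound}\label{LowerSect}

Let $X/\Qbar$ be a curve of genus $g\geq2$, and let $x:X\to\PP^1$ be a map of degree $d$. Choose a number field $K$ over which $X$ and $x$ are defined and over which $X$ has a stable model $\Xcal$. For each place $v$ of $K$, let $|\cdot|_v$ be the absolute value extending a standard one on $\QQ$, and let $w_v=[K_v:\QQ_v]/[K:\QQ]$. Denote by $X_v$ the analytic curve over $\CC_v$ attached to $X$, taken in the sense of Berkovich when $v$ is finite. If $f$ is an invariant of Riemann surfaces, we write $\langle f\rangle=\sum_{v\mid\infty}w_vf(X_v)$ for its average over the Archimedean places.

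Let $\eta_1,\dots,\eta_g$ be a $K$-basis of $H^0(X,\omega)$, and let $\xi=\eta_1\wedge\dots\wedge\eta_g$. We normalize the Faltings height by
\begin{equation}\label{HeightDef}
h(X)=-\sum_vw_v\log\|\xi\|_v,
\end{equation}
where $\|\xi\|_v^2=\det(\frac i2\int_{X_v}\eta_j\wedge\overline{\eta_k})$ if $v$ is Archimedean, and where $\|\cdot\|_v$ is the norm defined by the lattice $\det H^0(\Xcal,\omega_{\Xcal/\Ocal_K})$ if $v$ is finite.

We use the intersection theory of integrable adelic line bundles \cite{ZhangAdelic}, with heights and intersection numbers divided by $[K:\QQ]$. If $\bar A$ and $\bar A'$ are two such bundles on a curve, and $s$ is a nonzero rational section of $A$, then by \cite{CLT} we have
\begin{equation}\label{Induction}
\bar A\cdot\bar A'=h_{\bar A'}(\dv s)-\sum_vw_v\int\log\|s\|_v\;c_1(\bar A')_v.
\end{equation}
Let $\bar\omega$ be $\omega_{\Xcal/\Ocal_K}$ with its Arakelov metrics, and write $c_1(\bar\omega)_v=(2g-2)\mu_v$. Each $\mu_v$ is a probability measure, invariant under all automorphisms of $X_v$. For Archimedean $v$ it is the measure $\mu$ of $\S$\ref{ArchSect}. For finite $v$ it is supported on the points of $X_v$ corresponding to the components of the geometric special fiber of $\Xcal$.

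A theorem of Faltings (\cite{FaltingsCalc} Thm.~5) states that $\bar\omega^2\geq0$ and that $h_{\bar\omega}(P)\geq0$ for all $P\in X(\Qbar)$. The Noether formula (\cite{FaltingsCalc}, \cite{MB}), after discarding the nonnegative terms which count the nodes of $\Xcal$, gives $12h(X)\geq\bar\omega^2+\langle\delta\rangle-4g\log2\pi$. Combining it with Proposition~\ref{ArchProp} (a), we find that
\begin{equation}\label{Noether}
12h(X)\geq\bar\omega^2+\tau g\langle M\rangle+(2-\tau)\langle\varphi\rangle-23g
\qquad(0\leq\tau\leq1).
\end{equation}

For points $z,z'$ of the analytic affine line over $\CC_v$, put $[z,z']_v=|z-z'|_v$ if $v$ is Archimedean. If $v$ is finite, let $[z,z']_v$ be the Hsia kernel \cite{BR}, that is, the radius of the smallest disc containing both $z$ and $z'$. Define
\[
m_v=x_*\mu_v,\qquad U_v(z)=\int\log[z,z']_v\;m_v(z'),\qquad I_v=\int U_v\,m_v,
\]
and
\[
T_v=\int\log\|\dd x\|_v\,\mu_v-I_v.
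\]
The next lemma expresses the height of the critical locus of $x$ in terms of the local quantities $T_v$.

\begin{lem}\label{GlobalLemma}
Assume that $x$ is Galois, let $R$ be its ramification divisor, and let $\chi=(2g-2)/d$. Then
\[
h_{\bar\omega}(R)=\Big(1+\frac1\chi\Big)\bar\omega^2+(2g-2)\sum_vw_vT_v.
\]
\end{lem}

\begin{proof}
Metrize the line bundle $L=\Ocal(\infty)$ on $\PP^1$ by declaring that its canonical section $1$ satisfies $-\log\|1\|_v=U_v-I_v/2$. For Archimedean $v$, the measure $m_v$ is the image of a smooth measure under a finite map, so it has continuous local potentials. For finite $v$, it is supported on finitely many points of type 2, and it is the point mass at the Gauss point for almost all $v$. We therefore obtain a semipositive adelic line bundle $\bar L$ with $c_1(\bar L)_v=m_v$.

Since $U_v(z)-\log|z|_v\to0$ as $z\to\infty$, we have $h_{\bar L}(\infty)=-\sum w_vI_v/2$. Applying $(\ref{Induction})$ to the section $1$ gives $\bar L^2=0$, and consequently $(x^*\bar L)^2=0$.

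Because $x$ is Galois, $R$ is a rational linear combination of fibers of $x$. Hence a positive multiple of $\omega-\chi x^*L$ is the trivial line bundle. Because $\mu_v$ is invariant under the Galois group, we have $x^*m_v=d\mu_v$, so $\bar\omega-\chi x^*\bar L$ has zero curvature at every place. Applying $(\ref{Induction})$ to a trivializing section, we get $(\bar\omega-\chi x^*\bar L)^2=0$, and thus
\[
2\,\bar\omega\cdot x^*\bar L=\bar\omega^2/\chi.
\]
Finally, $s=\dd x\otimes1^{\otimes2}$ is a section of $\omega+2x^*L$ with divisor $R$. It satisfies $\log\|s\|_v=\log\|\dd x\|_v-2U_v\circ x+I_v$, and so $\int\log\|s\|_v\,\mu_v=T_v$. The lemma follows upon computing $(\bar\omega+2x^*\bar L)\cdot\bar\omega$ by means of $(\ref{Induction})$ and the section $s$.
\end{proof}

\begin{lem}\label{LocalLemma}
Assume that $x$ is Galois. If $v$ is finite then $T_v\leq0$, and if $v$ is Archimedean then
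\[
2T_v\leq M(X_v)-\log(g/d)+1+\log\pi.
\]
\end{lem}

\begin{proof}
Let $v$ be finite, and let $\zeta$ be a point in the support of $\mu_v$, corresponding to a component $C$ of the special fiber. The point $x(\zeta)$ corresponds to a disc with some center $a\in\CC_v$ and some radius $|b|_v$, where $b\in\CC_v^\times$. The function $(x-a)/b$ is regular at the generic point of $C$, and hence so is its differential. Therefore $\|\dd x\|_v(\zeta)\leq|b|_v$. On the other hand $[x(\zeta),z']_v\geq|b|_v$ for every $z'$, so that $\log\|\dd x\|_v(\zeta)\leq U_v(x(\zeta))$. Integrating against $\mu_v$ gives $T_v\leq0$.

Let $v$ be Archimedean, and write $m_v=\rho\,\dd A$ on $\CC$. By Galois invariance, each of the $d$ sheets of $x$ contributes equally to $\rho$. Thus $\rho\circ x=(d/g)\sum_j|\psi_j/\dd x|^2$, or equivalently
\[
B=(g/d)\,(\rho\circ x)\,\|\dd x\|_v^2.
\]
It follows that
\[
2T_v=M(X_v)-\log(g/d)-\int\rho\log\rho\;\dd A-2I_v.
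\]
The logarithmic Hardy-Littlewood-Sobolev inequality (\cite{CL}, \cite{Beckner}) states that
\[
\int\rho\log\rho\;\dd A+2\iint\rho(z)\rho(z')\log|z-z'|\;\dd A(z)\,\dd A(z')\geq-1-\log\pi
\]
for every probability density $\rho$ on $\CC$ such that $\rho\log\rho$ and $\rho\log(1+|z|^2)$ are integrable. These conditions hold here, because $\mu_v$ is smooth and the functions $\log(\rho\circ x)$ and $\log(1+|x|^2)$ have only logarithmic singularities on $X_v$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
Note that $d\geq2$, and put $\ell=\log(g/d)$. Taking $\tau=0$ in $(\ref{Noether})$, and using $\bar\omega^2\geq0$ and Proposition~\ref{ArchProp} (b), we obtain
\[
12h(X)\geq\max\{0,\ 2g\ell/d-g\}-23g.
\]
This proves (a), and it proves (b) when $\ell\leq0$.

Suppose that $x$ is Galois and that $\ell>0$. Define $\tau\in(0,1)$ by $\tau g=(g-1)\chi/(\chi+1)$. Since $h_{\bar\omega}(R)\geq0$ and $1+\log\pi<3$, Lemmas~\ref{GlobalLemma} and \ref{LocalLemma} give
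\[
\bar\omega^2\geq\tau g\,(\ell-\langle M\rangle-3).
\]
When this is inserted in $(\ref{Noether})$, the terms involving $\langle M\rangle$ cancel. As $\varphi\geq0$, we are left with $12h(X)\geq\tau g\ell+\langle\varphi\rangle-26g$. Now $\tau g\geq g-1-d/2\geq g-d$ and $d\ell\leq g$, so
\begin{equation}\label{WithPhi}
12h(X)\geq g\ell+\langle\varphi\rangle-27g.
\end{equation}
By Proposition~\ref{ArchProp} (b), the right side is at least $(1+1/d)g\ell-28g$, which proves (b).
\end{proof}

\begin{rem}
Ekedahl-Serre \cite{ES} asked for which genera a Jacobian can be isogenous to a product of elliptic curves. Theorem~\ref{Lower} shows that such isogenies must have large degree in the hyperelliptic case. Fix a finite set of abelian varieties over $\Qbar$, let $A$ be a product of members of this set, and let $\phi$ be an isogeny from $A$ to the Jacobian of a hyperelliptic curve $X$ of genus $g$. Then $h(X)\leq h(A)+\frac12\log\deg\phi$ by \cite{FaltingsEnd}, and $h(A)=O(g)$. Hence $\deg\phi\geq(cg)^{g/4}$, where $c>0$ depends only on the finite set.
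\end{rem}

\section{The Minimal Height}\label{MinSect}

Fix $d\geq2$, let $m\geq1$, and put $n=dm+1$. Given a monic polynomial $F(x)=\prod_{i=0}^{n-1}(x-\alpha_i)$ with distinct roots in $\Qbar$, the curve $y^d=F(x)$ is a cyclic cover of $\PP^1$ of degree $d$ and genus
\[
g=\tfrac12(d-1)(n-1)=\tfrac12md(d-1).
\]
We assume that $g\geq2$. We will bound the height of this curve from above when the $\alpha_i$ form an exceptional sequence in the sense of Lenstra \cite{Lenstra}, meaning that they are algebraic integers whose differences are units.

Choose $K$ as in $\S$\ref{LowerSect}, and large enough to contain the $\alpha_i$. For each Archimedean place $v$, let $r_{i,v}=\frac12\min_{j\neq i}|\alpha_i-\alpha_j|_v$. Choose a partition of $\{1,\dots,n-1\}$, which may depend on $v$, into $m$ blocks of size $d$. Write $i\sim j$ if $i$ and $j$ are distinct and lie in the same block, and define
\[
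S_v=\frac1{n-1}\bigg(\frac1{d-1}\sum_{i\sim j}\log|\alpha_i-\alpha_j|_v-2\sum_{i=1}^{n-1}\log r_{i,v}\bigg).
\]
Here and below, sums over pairs of indices are taken over ordered pairs.

\begin{prop}\label{UpperProp}
Suppose that $\alpha_0,\dots,\alpha_{n-1}$ is an exceptional sequence, and let $X$ be the curve $y^d=F(x)$. For any choice of the partitions,
\[
h(X)\leq\frac{d+1}{6d}\,g\sum_{v\mid\infty}w_vS_v+g\log d.
\]
\end{prop}

\begin{proof}
The forms $x^a\,\dd x/y^k$, where $1\leq k\leq d-1$ and $0\leq a<km$, are a basis of $H^0(X,\omega)$. Let $\xi$ be their exterior product.

Let $v$ be finite, with valuation ring $\Ocal_v\subset K$, and let $\Ycal$ be the spectrum of $\Ocal_v[x,y,1/F]/(y^d-F)$. Its dualizing sheaf over $\Ocal_v$ is generated by $\dd x/(dy^{d-1})$, and hence by $d^{-1}\dd x$. Blow up the minimal regular model of $X$ until it dominates a projective closure of $\Ycal$. A global section of $\omega_{\Xcal/\Ocal_v}$ remains a section of the dualizing sheaf on the blown-up model, and by the trace map it is a section of the dualizing sheaf of $\Ycal$. Write this section as $\sum_kP_k(x)\,\dd x/y^k$. The coordinate ring of $\Ycal$ is free over $\Ocal_v[x,1/F]$ with basis $1,y^{-1},\dots,y^{1-d}$. Thus each polynomial $d\cdot P_k$ lies in $\Ocal_v[x,1/F]\cap K[x]$, which equals $\Ocal_v[x]$ because $F$ is monic. It follows that $\|\xi\|_v\geq|d|_v^g$, and so the finite places contribute at most $g\log d$ to $(\ref{HeightDef})$.

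Let $v$ be Archimedean, and omit it from the notation. Forms with different values of $k$ are orthogonal. Therefore $\|\xi\|^2=d^g\prod_kZ_k$, where $Z_k$ is the determinant, in the monomial basis, of the Hermitian form
\[
P\longmapsto\int_\CC|P|^2|F|^{-2\beta}\,\dd A,\qquad\beta=k/d,
\]
on the polynomials of degree less than $km$. The open discs with centers $\alpha_i$ and radii $r_i$ are disjoint, and $|P|^2|F/(x-\alpha_i)|^{-2\beta}$ is subharmonic on the $i$-th disc. Consequently
\[
\int_\CC|P|^2|F|^{-2\beta}\,\dd A\geq\sum_{i\in J}r_i^{2-2\beta}|F'(\alpha_i)|^{-2\beta}|P(\alpha_i)|^2
\]
for every set $J$ of indices. Take $|J|=km$, and compare determinants using Vandermonde's formula. Put $l_{ij}=\log|\alpha_i-\alpha_j|$, and let $\epsilon_i=1-\beta$ for $i\in J$ and $\epsilon_i=-\beta$ for $i\notin J$. The result is
\begin{equation}\label{Vandermonde}
\log Z_k\geq(2-2\beta)\sum_{i\in J}\log r_i+\sum_{i\neq j}\epsilon_i\epsilon_jl_{ij}-\beta^2\sum_{i\neq j}l_{ij}.
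\end{equation}

We average $(\ref{Vandermonde})$ over all sets $J$ consisting of exactly $k$ elements from each block. Each index $i\geq1$ belongs to $J$ with probability $\beta$, so $\epsilon_i$ has mean $0$ and mean square $\beta(1-\beta)$. Distinct blocks are independent and $\epsilon_0$ is constant, so for $i\neq j$ the mean of $\epsilon_i\epsilon_j$ vanishes unless $i\sim j$. If $i\sim j$, this mean is $-\beta(1-\beta)/(d-1)$, by symmetry and because the $\epsilon_i$ sum to zero on each block. We obtain
\[
\log Z_k\geq-\beta(1-\beta)(n-1)S_v-\beta^2\sum_{i\neq j}l_{ij}.
\]
The last term disappears when we average over the Archimedean places, since each $\alpha_i-\alpha_j$ is a unit. The proposition now follows from $(\ref{HeightDef})$ and the identity
\[
\frac{n-1}2\sum_{k=1}^{d-1}\frac kd\Big(1-\frac kd\Big)=\frac{(n-1)(d^2-1)}{12d}=\frac{d+1}{6d}\,g.\qedhere
\]
\end{proof}

\begin{ex}
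Returning to the example of $\S$\ref{Intro}, let $d=2$, let $n=p$ be prime, and let $\alpha_i=(\zeta^i-1)/(\zeta-1)$ for a primitive $p$-th root of unity $\zeta$. These form an exceptional sequence. At each Archimedean place they are the vertices of a regular polygon, and pairing adjacent vertices gives $S_v=\log p+\log|\zeta-1|_v+O(1)$. Proposition~\ref{UpperProp} yields $h(X)\leq\frac14g\log g+O(g)$.
\end{ex}

To do better, we replace the multiplicative group by the elliptic curve $E:y^2=x^3-x$. The following lemma is a case of the classical construction of units from division values of the Weierstrass function (see \cite{KL}); we include the short proof.

\begin{lem}\label{UnitLemma}
Let $p\equiv3\pmod4$ be prime, and let $P_0,\dots,P_{n-1}$ be nonzero points of $E[p]$ with distinct $x$-coordinates $e_0,\dots,e_{n-1}$. Then the numbers $\alpha_i=(e_i-e_0)/(e_1-e_0)$ form an exceptional sequence.
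\end{lem}

\begin{proof}
It suffices to show that, at each finite place $v$, the value of $|e_i-e_j|_v$ is the same for all $i\neq j$.

Suppose that $v\nmid p$. As $j(E)=1728$ is integral, over a finite extension there is a Weierstrass model of $E$ with good reduction, and its $x$-coordinate is an affine function of the given one. Reduction is injective on $E[p]$. The new $x$-coordinates of the $P_i$ are therefore integral and have distinct reductions, which proves the claim.

Suppose that $v\mid p$. Then $E$ has good supersingular reduction, and $E[p]$ lies in the formal group, with parameter $z=-x/y$. The series $[p](z)/z\in\ZZ_p[[z]]$ has constant term $p$ and Weierstrass degree $p^2-1$. Hence $|z(P)|_v=\lambda$ for all nonzero $P\in E[p]$, where $\lambda=p^{-1/(p^2-1)}$. We have $z(-P)=-z(P)$ and $1/x\in z^2+z^4\ZZ[[z^2]]$, so
\[
|e_i^{-1}-e_j^{-1}|_v=|z(P_i)^2-z(P_j)^2|_v=|z(P_i-P_j)|_v\,|z(P_i+P_j)|_v=\lambda^2.
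\]
Since $|e_i|_v=|e_j|_v=\lambda^{-2}$, we conclude that $|e_i-e_j|_v=\lambda^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
The lower bound is contained in Theorem~\ref{Lower} (b). For the upper bound, write $g=md(d-1)/2$ and $n=dm+1$. All implied constants below depend only on $d$. By the prime number theorem for arithmetic progressions, there is a prime $p\equiv3\pmod4$ with $2n+1\leq p^2\ll n$. Choose points $P_i$ and numbers $e_i,\alpha_i$ as in Lemma~\ref{UnitLemma}, and enlarge $K$ so that the $P_i$ are $K$-rational. By Proposition~\ref{UpperProp}, it is enough to find partitions for which
\begin{equation}\label{Goal}
\sum_{v\mid\infty}w_vS_v\leq\log p+O(1),
\end{equation}
because $\log p=\frac12\log g+O(1)$.

Identify $E(\CC)$ with the square torus $\CC/\ZZ[\sqrt{-1}]$, and let $|u|$ denote the distance from a point $u$ to the origin. Comparing divisors on the compact surface $E(\CC)^2$, we see that
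\begin{equation}\label{Theta}
|x(u)-x(u')|\asymp\frac{|u-u'|\,|u+u'|}{|u|^2|u'|^2}.
\end{equation}
We also have
\begin{equation}\label{LogSum}
\sum_{u\in E[p]\setminus\{0\}}\big|\log|u|\big|\ll p^2\ll n.
\end{equation}

Fix an Archimedean place $v$. Since $E$ is defined over $\QQ$, an embedding of $K$ inducing $v$ takes the $P_i$ to nonzero $p$-torsion points $u_i$ of this same torus, which are distinct up to sign. For $j\neq i$, each of $|u_i\pm u_j|$ is at least $1/p$, and one of them is at least $|2u_i|/2$. Thus $(\ref{Theta})$ gives $|e_i-e_j|_v\gg|2u_i|/p$. The points $2u_i$ are distinct and nonzero, so by $(\ref{LogSum})$,
\begin{equation}\label{Separation}
\frac1{n-1}\sum_{i=1}^{n-1}\log\min_{j\neq i}|e_i-e_j|_v\geq-\log p-O(1).
\end{equation}

Next, traverse the grid $E[p]$ row by row, along a path of length $O(p)$. List $u_1,\dots,u_{n-1}$ in the order in which they are met, and cut this list into $m$ consecutive blocks of size $d$. The diameters of the blocks have sum $O(p)$, and so their geometric mean is $O(p/m)=O(1/p)$. Using $(\ref{Theta})$ and $(\ref{LogSum})$ again, we obtain
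\begin{equation}\label{Blocks}
\frac1{(n-1)(d-1)}\sum_{i\sim j}\log|e_i-e_j|_v\leq-\log p+O(1).
\end{equation}
Since $\alpha_i-\alpha_j=(e_i-e_j)/(e_1-e_0)$, the estimates $(\ref{Separation})$ and $(\ref{Blocks})$ show that
\[
S_v\leq\log p+\log|e_1-e_0|_v+O(1).
\]

It remains to bound the Archimedean average of $\log|e_1-e_0|_v$. By Lemma~\ref{UnitLemma}, it equals the Archimedean average of $\log|e_i-e_j|_v$ for every pair $i\neq j$, and hence also that of
\[
\frac1{n(n-1)}\sum_{i\neq j}\log|e_i-e_j|_v.
\]
This last quantity is $O(1)$ for each $v$, by $(\ref{Theta})$ and $(\ref{LogSum})$. We have proved $(\ref{Goal})$.
\end{proof}

\begin{rem}
For the curves just constructed, $(\ref{WithPhi})$ gives $\langle\varphi\rangle\leq(g/d)\log g+O_d(g)$. So the main term of Proposition~\ref{ArchProp} (b) is also optimal for every $d$.
\end{rem}

We close with an application to polynomials. Let $K$ now be any number field, and let $F\in\Ocal_K[x]$ be monic and separable of degree $n$. Finiteness theorems for polynomials and binary forms with given discriminant, such as that of Birch-Merriman \cite{BM}, concern one degree at a time. When $K=\QQ$, Minkowski's theorem implies that $n\ll1+\log|\disc F|$, but to our knowledge it is open whether $|\disc F|^{1/n}$ must tend to infinity with $n$; see \cite{Simon} for constructions of polynomials of small discriminant. For general $K$ we know of no bound on $n$ even when $\disc F$ is a unit.

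Let $X_F$ denote the curve $y^2=F(x)$. For cubic polynomials over $\ZZ$, the weak form of Hall's conjecture predicts that $h(X_F)\ll1+\log|\disc F|$. We propose the following version, which is uniform in the degree.

\begin{conj}\label{HallConj}
For each number field $K$ there is a constant $c>0$ such that
\[
h(X_F)\leq c\,\big(\log|N_{K/\QQ}(\disc F)|+n\big)
\]
for all $n\geq3$ and all monic separable $F\in\Ocal_K[x]$ of degree $n$.
\end{conj}

\begin{thm}\label{Implies}
If Conjecture~\ref{HallConj} holds for $K$ with constant $c$, then
\[
|N_{K/\QQ}(\disc F)|^{1/n}\gg_c n^{1/(16c)}
\]
for all monic separable $F\in\Ocal_K[x]$ of degree $n\geq1$. In particular, the monic polynomials over $\Ocal_K$ with a given nonzero discriminant ideal then have bounded degree.
\end{thm}

\begin{proof}
We may assume that $n\geq5$. The curve $X_F$ is hyperelliptic of genus $\lfloor(n-1)/2\rfloor$, so Theorem~\ref{Lower} (b) gives $h(X_F)\geq\frac1{16}n\log n-O(n)$. Comparing this with the conjectured upper bound, dividing by $cn$, and exponentiating, we obtain the result.
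\end{proof}

\end{document}
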